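\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\allowdisplaybreaks

\title{Traced Monads Beyond Hopf Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric bimonad on a traced symmetric monoidal category is a traced monad if the trace lifts to its algebras. Hasegawa and Lemay proved that, for Hopf monads, this is equivalent to an equation involving the inverse of the fusion operator. We determine what takes the place of their equation for arbitrary symmetric bimonads. Our main theorem is that a symmetric bimonad is a quotient of a traced monad if and only if it satisfies one equation, which says that certain traces are integrals. This equation therefore axiomatizes the whole equational theory of traced monads. We also extend trace-coherence to all symmetric bimonads and prove that it axiomatizes their regular implications. Both results come from a coherence theorem for free models. We then characterize traced monads by one equation in three classes: split bimonads, which include Hopf, separable, and idempotent ones; finite-dimensional cocommutative bialgebras; and locally continuous monads in domain theory. Finally, we show that every symmetric Hopf monad on a traced coCartesian monoidal category is idempotent, and we give examples separating our conditions.
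\end{abstract}

\section{Introduction}

The trace operator of Joyal, Street, and Verity \cite{JSV} is a common abstraction of partial traces of matrices, recursion, and iteration. One way to obtain new traced categories is to lift a trace to the algebras of a monad $T$. The symmetric monoidal structure lifts when $T$ is a symmetric bimonad \cite{Moe}. If the trace lifts as well, then $T$ is called a traced monad (Definition \ref{def:traced}). The definition of a bimonad consists of equations in the base category, whereas the definition of a traced monad quantifies over algebras and their morphisms.

Hasegawa and Lemay \cite{HL} asked for a description of traced monads that avoids algebras, and found one for Hopf monads, that is, for bimonads whose fusion operator $\h$ is invertible \cite{BV,BLV}. Their main theorem \cite[Theorem 4.6]{HL} says that a symmetric Hopf monad is traced if and only if
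\begin{equation}\label{eq:HL}
T\big(\Tr^{TX}(f)\big)=\Tr^{TX}\big(\h_{B,X}\circ T(f)\circ \h^{-1}_{A,X}\big)
\qquad\text{for all } f:A\otimes TX\to B\otimes TX.
\end{equation}
They call this condition trace-coherence. They also exhibit traced monads that are not Hopf, and for these (\ref{eq:HL}) cannot be written down.

In this paper we drop the Hopf hypothesis. For any symmetric bimonad, a map $f:X\to B\otimes TX$ gives a map $\Lambda(f)=\Tr^{TX}(\h\circ T(f)):I\to TB$. We call $T$ \emph{integral} (Definition \ref{def:integral}) if
\[ \mu_B\circ T(\Lambda(f))=\Lambda(f)\circ m_I \]
for all $f$. We also define trace-coherence without $\h^{-1}$ (Definition \ref{def:coherent}), so that
\begin{equation}\label{eq:chain}
\text{traced}\ \Longrightarrow\ \text{trace-coherent}\ \Longrightarrow\ \text{integral}.
\end{equation}
Our main result (Theorem \ref{thm:main}) says that both conditions are the best possible of their kind. First, $T$ is integral if and only if it is a quotient of a traced monad. Thus every equation that holds for all traced monads follows from the integral equation. Second, $T$ is trace-coherent if and only if it satisfies every regular implication that holds for all traced monads. An implication is regular when each side of each premise contains a variable map. This allows conditions in the style of uniformity, and excludes the unit law $x\circ\eta=1$ of an algebra. The key step is a coherence theorem (Theorem \ref{thm:coherence}): for a freely generated integral bimonad, every algebra is a tensor product of free algebras, and the trace lifts.

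We then reverse the implications in (\ref{eq:chain}) for several classes of bimonads. For \emph{split} bimonads, being traced is equivalent to trace-coherence and to one equation (Theorem \ref{thm:split}). This contains the theorem of Hasegawa and Lemay, and also applies to separable and idempotent bimonads. The integral equation alone characterizes traced monads among finite-dimensional cocommutative bialgebras (Proposition \ref{prop:bialg}) and among locally continuous monads in domain theory (Proposition \ref{prop:cpo}). The paper \cite{HL} ends by proposing a search for a non-idempotent symmetric Hopf monad in the traced coCartesian setting, in order to obtain a simple Hopf monad that is not traced. We show that there is no such monad (Proposition \ref{prop:cocart}), and give a simple Cartesian example instead (Example \ref{ex:hopf}).

In general neither implication in (\ref{eq:chain}) can be reversed (Section \ref{sec:examples}). We do give an exact criterion for an arbitrary symmetric bimonad to be traced, in terms of maps between tensor products of free objects (Proposition \ref{prop:exact}). However, it uses split idempotents that encode algebras. The main theorem and the examples together show that it cannot be replaced by regular implications.

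\section{Traced Monads}

This section fixes notation; we refer to \cite[Sections 2--4]{HL} for details. We treat monoidal categories as strict. A non-strict example is tacitly replaced by its strictification, to which the trace and the bimonad transport. Categories are small relative to a suitable universe.

\begin{definition}\cite{JSV}
A \textbf{trace operator} on a symmetric monoidal category $(\X,\otimes,I,\sigma)$ is a family of functions $\Tr^X:\X(A\otimes X,B\otimes X)\to\X(A,B)$ satisfying:
\begin{description}
\item[Tightening:] $\Tr^X((k\otimes 1)\circ f\circ(g\otimes 1))=k\circ\Tr^X(f)\circ g$;
\item[Sliding:] $\Tr^Y(f\circ(1\otimes k))=\Tr^X((1\otimes k)\circ f)$ for $f:A\otimes X\to B\otimes Y$ and $k:Y\to X$;
\item[Vanishing:] $\Tr^I(f)=f$ and $\Tr^{X\otimes Y}(f)=\Tr^X(\Tr^Y(f))$;
\item[Superposing:] $\Tr^X(1_C\otimes f)=1_C\otimes\Tr^X(f)$;
\item[Yanking:] $\Tr^X(\sigma_{X,X})=1_X$.
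\end{description}
\end{definition}

We use the soundness of the graphical calculus: isomorphic string diagrams with feedback denote equal maps \cite[Section 5]{Sel}. On a Cartesian monoidal category, traces correspond to Conway fixed point operators \cite[Theorem 3.1]{Has} by
\[ \Tr^X(\langle f_B,f_X\rangle)=f_B\circ\langle 1_A,\Fix(f_X)\rangle, \qquad \Fix(k)=\Tr^X(\langle k,k\rangle). \]
Least fixed points give such an operator for continuous maps of pointed $\omega$-cpos, and also for monotone maps of complete lattices \cite{BE}. We write $\Sigma=\{\bot<\top\}$.

\begin{definition}\cite{Moe,BLV}
A \textbf{symmetric bimonad} is a monad $(T,\mu,\eta)$ with a symmetric comonoidal structure $m_{A,B}:T(A\otimes B)\to TA\otimes TB$, $m_I:TI\to I$, for which $\mu$ and $\eta$ are comonoidal. Its \textbf{fusion operator} is
\[ \h_{A,X}=(1\otimes\mu_X)\circ m_{A,TX}:T(A\otimes TX)\to TA\otimes TX, \]
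and $T$ is a \textbf{symmetric Hopf monad} if $\h$ is invertible.
\end{definition}

The algebras of a symmetric bimonad form a symmetric monoidal category, with unit $(I,m_I)$ and $(A,a)\otimes(B,b)=(A\otimes B,(a\otimes b)\circ m_{A,B})$. We call a tensor product $S=TB_1\otimes\dots\otimes TB_n$ of $n\geq 0$ free algebras a \textbf{standard algebra}, and write $\tau_S:TS\to S$ for its structure map. So $\tau_S$ is an iterate of $m$ followed by $\mu\otimes\dots\otimes\mu$, and $\tau_I=m_I$. For $f:A\to S$, the map
\[ f^\sharp=\tau_S\circ T(f):TA\to S \]
is the unique algebra morphism with $f^\sharp\circ\eta_A=f$. The bimonad axioms give
\begin{equation}\label{eq:sharp}
T(f)=(\eta\circ f)^\sharp,\quad \mu_A=(1_{TA})^\sharp,\quad m_{A,B}=(\eta_A\otimes\eta_B)^\sharp,\quad m_I=(1_I)^\sharp,\quad \h_{A,X}=(\eta_A\otimes 1_{TX})^\sharp.
\end{equation}

\begin{definition}\label{def:traced}\cite[Definition 3.7]{HL}
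A symmetric bimonad on a traced symmetric monoidal category is a \textbf{traced monad} if, for every algebra morphism $f:(A,a)\otimes(X,x)\to(B,b)\otimes(X,x)$, the map $\Tr^X(f):(A,a)\to(B,b)$ is an algebra morphism.
\end{definition}

The following familiar fact is used several times.

\begin{lemma}\label{lem:cancel}
Let $p:(C,c)\to(A,a)$ be an algebra morphism that is split epic in $\X$, and let $(B,b)$ be an algebra. If $f:A\to B$ is a map and $f\circ p$ is an algebra morphism, then so is $f$.
\end{lemma}
\begin{proof}
We have $f\circ a\circ T(p)=f\circ p\circ c=b\circ T(f)\circ T(p)$, and $T(p)$ is split epic.
\end{proof}

\section{Integral and Trace-Coherent Bimonads}

In this section $T$ is any symmetric bimonad on a traced symmetric monoidal category $\X$. We introduce the two conditions of the main theorem and compare them with an exact criterion.

\begin{definition}\label{def:integral}
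For $f:X\to B\otimes TX$, let $\Lambda(f)=\Tr^{TX}(\h_{B,X}\circ T(f)):I\to TB$. We say that $T$ is \textbf{integral} if, for every such $f$,
\begin{equation}\label{eq:int}
\mu_B\circ T(\Lambda(f))=\Lambda(f)\circ m_I.
\end{equation}
\end{definition}

For $T=H\otimes-$ and $X=B=I$, equation (\ref{eq:int}) says that $\Lambda(f)$ is a left integral of the bimonoid $H$. Obtaining integrals as traces is a classical technique for finite-dimensional Hopf algebras; see for instance \cite{Kup}.

\begin{definition}\label{def:coherent}
We say that $T$ is \textbf{trace-coherent} if, for all $S=TB_1\otimes\dots\otimes TB_n$ and all $g:TA\otimes TX\to S\otimes TX$,
\begin{equation}\label{eq:coh}
g\circ\tau_{TA\otimes TX}=\tau_{S\otimes TX}\circ T(g)\quad\Longrightarrow\quad \Tr^{TX}(g)\circ\mu_A=\tau_S\circ T(\Tr^{TX}(g)).
\end{equation}
\end{definition}

For Hopf monads this agrees with (\ref{eq:HL}), as we will see in Corollary \ref{cor:HL}.

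\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[(i)]
\item $T$ is integral if and only if, for every algebra $(B,b)$ and every algebra morphism $\varphi:TX\to B\otimes TX$, the map $\Tr^{TX}(\varphi):I\to B$ is an algebra morphism.
\item $T$ is trace-coherent if and only if the condition of Definition \ref{def:traced} holds whenever the three algebras are standard.
\item Traced monads are trace-coherent, and trace-coherent bimonads are integral.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Equation (\ref{eq:int}) is the case $\varphi=\h\circ T(f)$. Conversely, given $\varphi$, put $f=\varphi\circ\eta_X$. Then $\varphi=(b\otimes 1)\circ\h\circ T(f)$, so $\Tr(\varphi)=b\circ\Lambda(f)$ is a composite of algebra morphisms.

(ii) Implication (\ref{eq:coh}) is the case where the input algebra and the traced algebra are free. Conversely, assume (\ref{eq:coh}). By Vanishing we may trace out one free factor at a time, so let $f:A\otimes TX\to B\otimes TX$ be an algebra morphism with $A$ and $B$ standard. Then $\Tr(f)\circ\tau_A=\Tr(f\circ(\tau_A\otimes 1))$ is an algebra morphism by (\ref{eq:coh}), and Lemma \ref{lem:cancel} applies.

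(iii) This follows from (ii), since $\h\circ T(f):I\otimes TX\to TB\otimes TX$ is an algebra morphism.
\end{proof}

To see what trace-coherence omits, call $e:TX\to TX$ a \textbf{reduction} if $e\circ\mu_X\circ T(e)=e\circ\mu_X$. Precomposing with $\eta_{TX}$ shows that $e$ is idempotent. The next criterion is the case $n=1$ of (\ref{eq:coh}), taken modulo reductions.

\begin{proposition}\label{prop:exact}
$T$ is a traced monad if and only if the following holds. For all reductions $d$ on $TB$ and $e$ on $TX$ that split as idempotents, and all $g:TA\otimes TX\to TB\otimes TX$ with
\[ g\circ(1\otimes e)=g \qquad\text{and}\qquad g\circ\tau=(d\otimes e)\circ\tau\circ T(g), \]
we have $\Tr^{TX}(g)\circ\mu_A=d\circ\mu_B\circ T(\Tr^{TX}(g))$.
\end{proposition}
\begin{proof}
$\Rightarrow$: Write $e=i\circ p$ and $d=j\circ q$ with $p\circ i=1_Y$ and $q\circ j=1_C$. The map $y=p\circ\mu\circ T(i)$ satisfies $y\circ T(p)=p\circ\mu$. As $p$ is split epic, $(Y,y)$ inherits the algebra laws from $TX$. Likewise $c=q\circ\mu\circ T(j)$ makes $C$ an algebra and $q$ an algebra morphism. Precomposing the second hypothesis with $\eta$ gives $g=(d\otimes e)\circ g$. Hence $g=(j\otimes i)\circ f\circ(1\otimes p)$, where $f=(q\otimes p)\circ g\circ(1\otimes i)$. By the second hypothesis, $f\circ(1\otimes p)=(q\otimes p)\circ g$ is an algebra morphism. So is $f$, by Lemma \ref{lem:cancel}, and therefore so is $\Tr(f)$. Sliding gives $\Tr(g)=j\circ\Tr(f)$, and thus
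\[ \Tr(g)\circ\mu=j\circ c\circ T(\Tr(f))=d\circ\mu\circ T(\Tr(g)). \]

$\Leftarrow$: Let $f:(A,a)\otimes(X,x)\to(B,b)\otimes(X,x)$ be an algebra morphism. Then $d=\eta_B\circ b$ and $e=\eta_X\circ x$ are split reductions, and $g=(\eta_B\otimes\eta_X)\circ f\circ(a\otimes x)$ satisfies the first hypothesis. It satisfies the second because $(b\otimes x)\circ g=f\circ(a\otimes x)$ is an algebra morphism. Postcomposing the conclusion with $b$ shows that $b\circ\Tr(g)=\Tr(f)\circ a$ is an algebra morphism. Now apply Lemma \ref{lem:cancel}.
\end{proof}

\section{Free Integral Bimonads}\label{sec:free}

In this section we prove the coherence theorem. We draw the maps of a free model as nested string diagrams, and use one concrete model to read off the shape of a smallest diagram.

A \textbf{model} is a traced symmetric monoidal category with a symmetric bimonad. It is called traced, trace-coherent, or integral when its bimonad is. A \textbf{morphism of models} is a functor that preserves all this structure strictly.

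Fix a set of \emph{atoms}. A \emph{type} is a finite word of primes, and a \emph{prime} is either an atom or an expression $T(A)$ with $A$ a type. The tensor product of types is concatenation. A type is \emph{standard} if none of its primes is an atom. A \emph{signature} consists of a set of atoms and a set of \emph{variables} $v:A\to B$ between types. \emph{Terms} are built from variables and the constants $1,\sigma,\eta,\mu,m,m_I$ by the operations $\circ,\otimes,T,\Tr$. All axioms of integral models are equations. So the types, together with the terms modulo these equations, form the \textbf{free integral model} $\F$ on the signature. Each interpretation of the atoms and variables in an integral model $\X$ extends uniquely to a morphism $\F\to\X$.

\begin{definition}
The \textbf{test model} $\W$ has as objects the pairs $(A,A^\circ)$, where $A$ is a finite poset with a least element and $A^\circ\subseteq A$. A map $(f,P):(A,A^\circ)\to(B,B^\circ)$ is a monotone function $f$ with a subset $P\subseteq A^\circ$, its \textbf{support}, such that $f(P)\subseteq B^\circ$. We put
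\[ (g,Q)\circ(f,P)=(g\circ f,\,P\cap f^{-1}(Q)). \]
The tensor product is the product of posets, of subsets, and of functions, and the unit is a singleton with $I^\circ=I$. For $(f,P):A\times X\to B\times X$, let $\xi(a)$ be the least fixed point of $f_X(a,-)$, and put
\[ \Tr^X(f,P)=\big(a\mapsto f_B(a,\xi(a)),\ \{a\mid(a,\xi(a))\in P\}\big). \]
Let $A_*$ be $A$ with a new least element $*$, and let $f_*$ extend $f$ by $*\mapsto *$. We put
\[ T(A,A^\circ)=(A_*,A^\circ\cup\{*\}),\qquad T(f,P)=(f_*,P\cup\{*\}). \]
The map $\eta$ is the inclusion, $\mu$ identifies the two new elements, $m$ sends $*$ to $(*,*)$ and fixes the other elements, and $m_I$ is constant. These maps, the identities, and the symmetries have full support, that is, $P=A^\circ$.
\end{definition}

\begin{lemma}\label{lem:W}
$\W$ is a trace-coherent model. A map $(f,P)$ between standard algebras of $\W$ is an algebra morphism if and only if $f(\bot)=\bot$ and $\bot\in P$.
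\end{lemma}
\begin{proof}
On underlying functions we have the least fixed point trace and the lifting monad with its Cartesian bimonad structure. So only supports need checking. The axioms of a symmetric monoidal category are immediate. So are Tightening and Superposing, because $(a,x)\in P$ already forces $x\in X^\circ$ and $f(a,x)\in B^\circ\times X^\circ$. For Yanking, $\xi(a)=a$. Vanishing holds because nested and simultaneous least fixed points agree. For Sliding with $(f,P)$ and $(k,Q)$, the two least fixed points satisfy $x=k(y)$ and $y=f_Y(a,x)$. On both sides, $a$ is then in the support exactly when $(a,x)\in P$ and $y\in Q$.

Clearly $T$ is a functor. In the naturality square of $\eta$, of $\mu$, and of $m$, both sides have as support, respectively, $P$, the set $P$ with both new elements, and $(P\times Q)\cup\{*\}$. The other bimonad axioms involve only maps of full support.

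For a standard algebra $S$, the map $\tau_S:S_*\to S$ has full support, fixes $S$, and sends $*$ to $\bot$. Thus $(f,P)\circ\tau$ and $\tau\circ T(f,P)$ can differ only at $*$, and they agree there exactly when $f(\bot)=\bot$ and $\bot\in P$. These two conditions pass to traces, since they give $\xi(\bot)=\bot$.
\end{proof}

Since $\W$ is integral, there is a morphism $E:\F\to\W$ that sends every atom to $(\Sigma,\{\top\})$ and every variable to the constant function $\bot$ with empty support. By induction, $E(A)^\circ$ is non-empty for every type $A$. For an atom $o$, the scalar $E(\Tr^o(1_o))$ has empty support, because the least fixed point of the identity is not $\top$.

\begin{definition}
\textbf{Nets} are defined inductively. A net is a string diagram with feedback, possibly with closed loops, whose wires are labelled by primes and whose nodes are of three kinds:
\begin{enumerate}[(i)]
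\item variables;
\item \textbf{unit nodes} $\eta_C$, with the primes of $C$ as inputs and one output $T(C)$;
\item \textbf{boxes} $N^\sharp$, where $N$ is a net from a type $C$ to a standard type $S$, with one input $T(C)$ and the primes of $S$ as outputs.
\end{enumerate}
The nodes and wires of a net do not include those inside its boxes. Its \textbf{size} is the number of nodes at all depths. A net is \textbf{pure} if all its nodes are boxes and none of its wires is labelled by an atom.
\end{definition}

Every net denotes a map of $\F$. By (\ref{eq:sharp}) and induction on terms, every map of $\F$ is denoted by a net. The next lemma is where the integral equation enters.

\begin{lemma}\label{lem:pure}
A pure net denotes an algebra morphism between standard algebras of $\F$.
\end{lemma}
\begin{proof}
Regard each box as a node with one input, labelled by an algebra morphism $TC\to S$ with $S$ standard. If a wire joins two different nodes, compose them along that wire. The result is one node of the same kind, and the denoted map is unchanged. After finitely many steps, the input of each node is either an input of the net or one of the node's own outputs. Up to symmetries, the map is now a tensor product of identities, algebra morphisms $TC\to S$, and traces $\Tr^{TC}(\varphi):I\to S$ of algebra morphisms $\varphi:TC\to S\otimes TC$. A closed loop is the case $\varphi=1$. These traces are algebra morphisms by Lemma \ref{lem:basic}(i).
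\end{proof}

\begin{lemma}\label{lem:detect}
Let $g:S\to B$ be a map of $\F$ with $S$ standard, and let $E(g)=(g_0,P)$. If $g_0(\bot)=\bot$ and $P\neq\emptyset$, then $B$ is standard and $g$ is denoted by a pure net.
\end{lemma}
\begin{proof}
Choose a net of least size denoting $g$. No wire runs from a unit node into a box $N^\sharp$. Otherwise the equation $f^\sharp\circ\eta=f$ would let us replace both nodes by $N$, reducing the size by two.

In $\W$, having empty support is preserved by traces and by composing or tensoring with any map. Since $P\neq\emptyset$, the net has no variable node and no closed loop labelled by an atom.

Suppose it has a unit node, and choose one whose output label is a longest expression. Its output wire cannot enter a variable or a box. It cannot enter a unit node either, since that node would have a longer output label. So the wire is an output of the net, and $g$ factors as $(1\otimes\eta_C\otimes 1)\circ g'$. The corresponding component of $g_0$ then never takes the value $*$, contradicting $g_0(\bot)=\bot$.

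Hence all nodes are boxes. Each wire that is not a closed loop starts at an input of the net or an output of a box, so its label is not an atom. The net is therefore pure, and $B$ is standard.
\end{proof}

\begin{theorem}\label{thm:coherence}
Let $\F$ be the free integral model on any signature.
\begin{enumerate}[(i)]
\item If $x:TX\to X$ satisfies $x\circ\eta_X=1$, then $X$ is standard and $x=\tau_X$. In particular, every algebra is standard.
\item The algebra morphisms are exactly the maps denoted by pure nets.
\item $T$ is a traced monad on $\F$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $E(x)=(x_0,P)$. By monotonicity, $x_0(*)\leq x_0(\eta(\bot))=\bot$. The equation $x\circ\eta=1$ also shows that $P$ contains the non-empty set $E(X)^\circ$. By Lemmas \ref{lem:detect} and \ref{lem:pure}, $X$ is standard and $x:(TX,\mu)\to(X,\tau_X)$ is an algebra morphism. Hence $x=(x\circ\eta)^\sharp=\tau_X$.

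(ii) By (i), any algebra morphism runs between standard algebras, and so does its image under $E$. By Lemma \ref{lem:W}, it satisfies the hypotheses of Lemma \ref{lem:detect}. The converse is Lemma \ref{lem:pure}.

(iii) The trace of a pure net is a pure net, so this follows from (i) and (ii).
\end{proof}

\section{The Laws of Traced Monads}

We now derive the main theorem. A \textbf{quotient} of a model is the codomain of a morphism of models out of it that is full and surjective on objects. An \textbf{implication} consists of a set of equations between terms, its premises, and one further equation, its conclusion. It is \textbf{valid} in a model if every interpretation of its atoms and variables that satisfies the premises satisfies the conclusion.

\begin{definition}
An implication is \textbf{regular} if each side of each premise contains at least one variable.
\end{definition}

Equations are regular implications, and so are the implications (\ref{eq:coh}). The name is adapted from P{\l}onka's regular identities, and the next construction is a many-sorted P{\l}onka sum \cite{Plo}.

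Let $\X$ be an integral model. Let $\F_0$ be the free integral model whose atoms are the objects of $\X$ and which has no variables, and let $|-|:\F_0\to\X$ be the evaluation morphism. Define $\X^+$ to have the objects of $\F_0$ and the hom-sets
\[ \X^+(A,B)=\F_0(A,B)\sqcup\X(|A|,|B|). \]
Call the maps of the first summand \emph{formal}. The constants $1,\sigma,\eta,\mu,m,m_I$ are the formal ones. An operation is computed in $\F_0$ if all its arguments are formal. Otherwise we apply $|-|$ to its formal arguments and compute in $\X$. In each axiom of a model, the same variables occur on both sides. Both sides are therefore computed in the same summand, where the axiom holds. So $\X^+$ is a model. The functor $\pi:\X^+\to\X$, given by $|-|$ on the first summand and the identity on the second, exhibits $\X$ as a quotient of it.

\begin{theorem}\label{thm:main}
Let $T$ be a symmetric bimonad on a traced symmetric monoidal category $\X$.
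\begin{enumerate}[(1)]
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $T$ is integral;
\item $(\X,T)$ is a quotient of a traced model;
\item every equation valid in all traced models is valid in $(\X,T)$.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $T$ is trace-coherent;
\item $T$ is integral and $\X^+$ is a traced model;
\item every regular implication valid in all traced models is valid in $(\X,T)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
(1) (a)$\Rightarrow$(b): Take the objects of $\X$ as atoms. For each pair of types $A,B$, take one variable $A\to B$ for each map $|A|\to|B|$. The resulting morphism $\F\to\X$ is full and surjective on objects, and $\F$ is traced by Theorem \ref{thm:coherence}.

(b)$\Rightarrow$(c): Any interpretation lifts along the quotient morphism, on atoms by surjectivity and then on variables by fullness.

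(c)$\Rightarrow$(a): Equation (\ref{eq:int}) is valid in traced models by Lemma \ref{lem:basic}(iii).

(2) (a)$\Rightarrow$(b): By Lemma \ref{lem:basic}(iii), $T$ is integral. Let $(X,x)$ be an algebra in $\X^+$. Since $x\circ\eta=1$ is formal, so is $x$. By Theorem \ref{thm:coherence}(i), the algebra is standard. Now let $f:A\otimes X\to B\otimes X$ be an algebra morphism in $\X^+$. If $f$ is formal, then $\Tr(f)$ is an algebra morphism by Theorem \ref{thm:coherence}(iii). Otherwise, note that a map of the second summand is an algebra morphism exactly when its image under $\pi$ is one. As $\pi$ preserves standard algebras, $\Tr(f)$ is an algebra morphism by Lemma \ref{lem:basic}(ii).

(b)$\Rightarrow$(c): Take a regular implication valid in all traced models, and an interpretation in $\X$ satisfying its premises. Lift the interpretation to $\X^+$, placing every variable in the second summand. By regularity, both sides of each premise take values in the second summand, on which $\pi$ is injective. So the premises hold in $\X^+$. The conclusion therefore holds in $\X^+$, and $\pi$ carries it to $\X$.

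(c)$\Rightarrow$(a): The implications (\ref{eq:coh}) are regular and valid in traced models.
\end{proof}

\begin{corollary}
An equation is valid for all traced monads if and only if it is derivable from (\ref{eq:int}) and the axioms of a symmetric bimonad on a traced symmetric monoidal category.
\end{corollary}
\begin{proof}
Traced models are integral. Conversely, an equation valid in all traced models holds in the free integral model on its signature, by Theorem \ref{thm:coherence}.
\end{proof}

\section{Split Bimonads}

In this section we extend the equivalence of Hasegawa and Lemay to a larger class of bimonads. In the Hopf case, $TA\otimes TX$ is a free algebra. It turns out to be enough that it is naturally a retract of one.

\begin{definition}
A symmetric bimonad is \textbf{split} if there is a natural transformation $s_{A,X}:TA\otimes TX\to T(TA\otimes TX)$, called a \textbf{splitting}, such that
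\begin{equation}\label{eq:split}
\tau\circ s_{A,X}=1,\qquad s_{A,X}\circ\tau=\mu\circ T(s_{A,X}),\qquad s_{A,X}\circ(1\otimes\mu_X)=T(1\otimes\mu_X)\circ s_{A,TX}.
\end{equation}
\end{definition}

The second equation says that $s_{A,X}$ is an algebra morphism.

\begin{example}\label{ex:split}\leavevmode
\begin{enumerate}[(i)]
\item A symmetric Hopf monad is split by $s=T(\eta_A\otimes 1)\circ\h^{-1}$. Indeed, $\tau\circ T(\eta_A\otimes 1)=\h$, the map $\h$ is an algebra morphism, and $\h_{A,X}\circ T(1\otimes\mu_X)=(1\otimes\mu_X)\circ\h_{A,TX}$.
\item A monad is separable \cite[Section 6]{BV} if the structure maps $y:TY\to Y$ have sections that are algebra morphisms and are natural in the algebra $(Y,y)$. A separable symmetric bimonad is split by the sections at $TA\otimes TX$. This includes idempotent symmetric bimonads, for which the sections are the maps $\eta_Y$.
\item Let $G$ be a finite group whose order is divisible by the characteristic of a field $k$. On finite-dimensional $\mathbb{Z}$-graded vector spaces, let $TV=k[G]\otimes V_{\geq 0}$ be the symmetric bimonad whose algebras are the non-negatively graded representations of $G$. It is split by $g\otimes a\otimes y\mapsto g\otimes(1\otimes a\otimes g^{-1}y)$. It is not separable, since the trivial representation is not projective. It is not Hopf either: for lines $A$ and $X$ of degrees $-1$ and $1$, we have $T(A\otimes TX)\neq 0=TA\otimes TX$.
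\end{enumerate}
\end{example}

\begin{theorem}\label{thm:split}
Let $T$ be a symmetric bimonad with a splitting $s$ on a traced symmetric monoidal category. The following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is a traced monad;
\item $T$ is trace-coherent;
\item for every map $f:TA\otimes TX\to B\otimes TX$, the map $t=\Tr^{TX}(\h_{B,X}\circ T(f)\circ s_{A,X})$ satisfies $t\circ\mu_A=\mu_B\circ T(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is Lemma \ref{lem:basic}(iii). For (ii)$\Rightarrow$(iii), note that $\h\circ T(f)\circ s$ is an algebra morphism.

(iii)$\Rightarrow$(i): We adapt the sliding argument of \cite[Theorem 4.6]{HL}. Let $g:(A,a)\otimes(X,x)\to(B,b)\otimes(X,x)$ be an algebra morphism, and put
\[ s'=T(1\otimes x)\circ s_{A,X}\circ(1\otimes\eta_X):TA\otimes X\to T(TA\otimes X). \]
We compute:
\begin{align*}
s'\circ(1\otimes x)&=T(1\otimes x)\circ s_{A,X}\circ(1\otimes T(x))\circ(1\otimes\eta_{TX})\tag{naturality of $\eta$}\\
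&=T(1\otimes(x\circ T(x)))\circ s_{A,TX}\circ(1\otimes\eta_{TX})\tag{naturality of $s$}\\
&=T(1\otimes(x\circ\mu_X))\circ s_{A,TX}\circ(1\otimes\eta_{TX})\tag{algebra law}\\
&=T(1\otimes x)\circ s_{A,X}.\tag{by (\ref{eq:split})}
\end{align*}
Let $g'=g\circ(a\otimes 1)$ and $f=(1\otimes\eta_X)\circ g'\circ(1\otimes x)$, and let $t$ be as in (iii). Since $\h\circ T(1\otimes\eta_X)=m_{B,X}$, we obtain:
\begin{align*}
b\circ t&=\Tr^{TX}\big((b\otimes 1)\circ m\circ T(g')\circ s'\circ(1\otimes x)\big)\tag{Tightening}\\
&=\Tr^X\big((b\otimes x)\circ m\circ T(g\circ(a\otimes x))\circ s\circ(1\otimes\eta_X)\big)\tag{Sliding}\\
&=\Tr^X\big(g\circ(a\otimes x)\circ\tau\circ s\circ(1\otimes\eta_X)\big)\tag{algebra morphism}\\
&=\Tr^X(g)\circ a.\tag{by (\ref{eq:split}), Tightening}
\end{align*}
By (iii), $b\circ t$ is an algebra morphism. By Lemma \ref{lem:cancel}, so is $\Tr^X(g)$.
\end{proof}

\begin{corollary}\label{cor:HL}\cite[Theorem 4.6]{HL}
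For a symmetric Hopf monad, the conditions of Theorem \ref{thm:split} are equivalent to (\ref{eq:HL}).
\end{corollary}
\begin{proof}
Use the splitting of Example \ref{ex:split}(i). If (\ref{eq:HL}) holds, then $t=T(\Tr(f\circ(\eta_A\otimes 1)))$, which gives (iii). If (ii) holds, both sides of (\ref{eq:HL}) are algebra morphisms out of $TA$. Since $\h\circ\eta=\eta\otimes 1$, both give $\eta_B\circ\Tr(f)$ when precomposed with $\eta_A$. So they are equal.
\end{proof}

\section{Bialgebras}

A cocommutative Hopf monoid $H$ always induces a traced monad $H\otimes-$ \cite[Proposition 5.3]{HL}. In linear algebra the converse holds, and the integral equation already produces the antipode. This is reminiscent of the theorem of Larson and Sweedler \cite{LS}, where a non-degenerate integral is assumed.

\begin{proposition}\label{prop:bialg}
Let $H$ be a finite-dimensional cocommutative bialgebra over any field, and let $T=H\otimes-$ on finite-dimensional vector spaces. Then $T$ is traced if and only if it is integral, if and only if $H$ is a Hopf algebra.
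\end{proposition}
\begin{proof}
It remains to show that $H$ is Hopf when $T$ is integral. For $c\in H$, the element $\Lambda(c)$ is the partial trace of $y\mapsto y_{(1)}\otimes y_{(2)}c$, and (\ref{eq:int}) says that it is a left integral. This condition is linear in $c$, and the existence of an antipode is the invertibility of a linear map. So we may assume that the field is algebraically closed.

We use two standard facts about cocommutative bialgebras over such a field \cite[Chapters VIII and IX]{Swe}. First, $H$ is a direct sum of subcoalgebras $H_g$, indexed by its group-like elements, with $g\in H_g$ and $H_gH_{g'}\subseteq H_{gg'}$. Second, an antipode exists if the group-like elements form a group. Write $H=K\oplus J$, where $K$ collects the units of the finite monoid of group-like elements and $J$ the non-units. Then $K$ is a Hopf algebra, with antipode $S$ say, and $J$ is both an ideal and a subcoalgebra.

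Choose a linear map $u:K\to K$ with non-zero trace, and write $S(y_{(1)})u(y_{(2)})=\sum_i\varphi_i(y)c_i$ with $\varphi_i\in K^*$ and $c_i\in K$. By cocommutativity, $u(y)=\sum_i\varphi_i(y_{(1)})y_{(2)}c_i$. Extend each $\varphi_i$ by zero on $J$. Then $\sum_i\varphi_i(\Lambda(c_i))$ is the trace of $u$, so some $\Lambda(c_i)$ lies outside $J$. A non-invertible group-like element $g$ would give $\Lambda(c_i)=g\Lambda(c_i)\in J$. Hence $J=0$.
\end{proof}

\section{Traced Cartesian Monoidal Categories}

In domain theory, one instance of the integral equation suffices. Let $\X$ be a Cartesian monoidal category, with terminal object $1$, whose hom-sets are $\omega$-cpos with least elements $\bot$. Assume that composition and pairing are continuous and that $\bot\circ g=\bot$, and give $\X$ the least fixed point trace. Every monad on $\X$ is a symmetric bimonad, with $m=\langle T(\pi_0),T(\pi_1)\rangle$. It is \emph{locally continuous} if it is continuous on hom-sets. The proof below uses the usual fixed point induction.

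\begin{proposition}\label{prop:cpo}
For a locally continuous monad $T$ on $\X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is a traced monad;
\item $T$ is integral;
\item $\mu_1\circ T(\bot_{1,T1})=\bot_{T1,T1}$.
\end{enumerate}
These conditions hold automatically if $T$ is a Hopf monad.
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii) is Lemma \ref{lem:basic}(iii). For (ii)$\Rightarrow$(iii), the map $\h_{1,1}\circ T(\eta_1)$ is the diagonal of $T1$, so $\Lambda(\eta_1)=\bot$. Thus (iii) is an instance of (\ref{eq:int}).

(iii)$\Rightarrow$(i): Condition (iii) says that $\bot_{1,T1}$ is an algebra morphism. For an algebra $(X,x)$, consider the algebra morphism $c=x\circ T(\bot_{1,X}):T1\to X$. We have $c\circ\bot_{1,T1}\leq c\circ\eta_1=\bot_{1,X}$. So $\bot_{1,X}=c\circ\bot_{1,T1}$ is an algebra morphism, and hence so is $\bot_{A,X}$ for every algebra $A$. Let $f:A\times X\to B\times X$ be an algebra morphism. By induction, the approximants $\xi_0=\bot$ and $\xi_{n+1}=f_X\circ\langle 1,\xi_n\rangle$ are algebra morphisms. By local continuity, so is their join $\Fix(f_X)$. Therefore so is $\Tr(f)=f_B\circ\langle 1,\Fix(f_X)\rangle$.

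Finally, let $T$ be Hopf and put $c=\mu_1\circ T(\bot_{1,T1})$. The map $\h_{1,1}=\langle T(!),\mu_1\rangle:TT1\to T1\times T1$ is invertible, and
\[ c\circ\pi_0\circ\h_{1,1}=\mu_1\circ T(\bot_{T1,T1})\leq\mu_1=\pi_1\circ\h_{1,1}. \]
So $c\circ\pi_0\leq\pi_1$. Precomposing with $\langle 1,\bot\rangle$ gives $c=\bot$.
\end{proof}

For a monoid $H$ in pointed $\omega$-cpos, it follows that $H\times-$ is traced exactly when $y\cdot\bot=\bot$ for all $y\in H$. This accounts for both monoid structures on $\Sigma$ considered in \cite[Examples 10.2 and 10.3]{HL}.

\section{Traced CoCartesian Monoidal Categories}

By \cite[Corollary 9.3]{HL}, a symmetric Hopf monad on a traced coCartesian monoidal category is traced if and only if it is idempotent. We show that both properties always hold. The last step, that a group with a fixed point operator is trivial, is known, and is used for representable Hopf monads in \cite[Section 1]{HL2}. The new step is to obtain a group from an arbitrary symmetric Hopf monad.

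\begin{proposition}\label{prop:cocart}
Every symmetric Hopf monad on a traced coCartesian monoidal category is idempotent, and hence traced.
\end{proposition}
\begin{proof}
We work with generalized elements in the opposite category, which is traced Cartesian. There we have a symmetric monoidal comonad $(G,\delta,\varepsilon)$, with structure maps $n_{A,B}:GA\times GB\to G(A\times B)$, such that
\[ k_{A,B}=n_{A,GB}\circ(1\times\delta_B):GA\times GB\to G(A\times GB) \]
is invertible. The object $H=G1$ is a commutative monoid, with unit $u$ say. It acts on each $GA$ by $c\cdot w=n_{1,A}(c,w)$, which equals $n_{A,1}(w,c)$ by symmetry. In particular $k_{1,1}(c,z)=c\cdot\delta(z)$.

Let $x$ be an element of $H$, and let $\Delta$ be the diagonal of $H$. Since $k_{H,1}$ is invertible, there are $w$ and $y$ with
\[ G(\Delta)(\delta(x))=n_{H,H}(w,\delta(y)). \]
Applying $\varepsilon$ gives $(x,x)=(\varepsilon(w),y)$, so $y=x$. The unique map $H\to 1$ is $\varepsilon_1$, and $G(\varepsilon_1)\circ\delta_1=1$. So applying $G(1\times\varepsilon_1)$ gives $\delta(x)=n_{H,1}(w,x)=x\cdot w$. Write $w=k_{1,1}(c,z)$. Then $k_{1,1}(u,x)=k_{1,1}(xc,z)$, and so $xc=u$. Thus every element of $H$ is invertible.

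The fixed point operator gives, for each $x$, an element $p$ with $p=xp$. Hence $x=u$, and $H$ is terminal. In the original category, this says that $m_I$ is invertible. Therefore $\mu_A=(m_I\otimes 1)\circ\h_{I,A}$ is invertible. So $T$ is idempotent. Every map between its algebras is then an algebra morphism, so $T$ is traced.
\end{proof}

\section{Separating Examples}\label{sec:examples}

We finish by showing that the conditions in (\ref{eq:chain}) are distinct, and that a Hopf monad can fail all of them. The first two examples live in the category of complete lattices and \emph{monotone} maps, with the least fixed point trace. Let $\Omega=\{0<1<\dots<\omega\}$. Define $e,r:\Omega\to\Omega$ by $e(n)=0$ and $r(n)=n+1$ for finite $n$, and $e(\omega)=r(\omega)=\omega$.

\begin{example}\label{ex:coherent}
Here is a trace-coherent bimonad that is not traced. Let $T=\Sigma\times-$ for the monoid $(\Sigma,\wedge,\top)$, which is traced when only continuous maps are allowed \cite[Example 10.2]{HL}. An algebra is a lattice $Y$ with a monotone idempotent $e_Y\leq 1_Y$, namely the action of $\bot$.

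Let $f:A\times Y\to B\times Y$ be an algebra morphism with $Y$ free, and put $\xi=\Fix(f_Y)$. The map $e_Y(s,x)=(\bot,x)$ preserves all joins, and $e_Y\circ f_Y(a,-)=f_Y(e_A(a),-)\circ e_Y$. So $e_Y$ carries the transfinite iterates of $f_Y(a,-)$ at $\bot$ to those of $f_Y(e_A(a),-)$. Hence $e_Y(\xi(a))=\xi(e_A(a))$, and $\Tr(f)$ is an algebra morphism. Thus $T$ is trace-coherent.

Now let $\bot\in\Sigma$ act on $\Omega$ by $e$, and define $k:\Sigma\times\Omega\to\Omega$ by $k(a,y)=a\cdot r(y)$. This is an algebra morphism because $e\circ r\circ e=e\circ r$. But $\Fix(k)(\top)=\omega$, while $\Fix(k)(\bot)=0\neq e(\omega)$. So $T$ is not traced.
\end{example}

By Theorem \ref{thm:main}(2), this monad satisfies every regular implication valid for all traced monads. Hence no set of regular implications can replace the criterion of Proposition \ref{prop:exact} on arbitrary traced categories. In particular, the requirement there that the reductions split cannot be omitted.

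\begin{example}
Here is an integral bimonad that is not trace-coherent. Let $H$ be $\Omega$ with two new elements $\epsilon<u$ added on top. Make $H$ a commutative monoid with unit $u$ by putting $\epsilon\epsilon=\epsilon$, $\epsilon y=e(y)$, and $yz=0$ for $y,z\in\Omega$. The multiplication is monotone and $0$ is absorbing. Let $T=H\times-$.

For $f:X\to B\times H\times X$, the loop in $\Lambda(f)$ is the map $(c,x)\mapsto(c\,f_H(x),f_X(x))$. Its least fixed point has first component $0$. So $\Lambda(f)$ has the form $(0,b)$, which is fixed by $H$. Thus $T$ is integral.

Extend $r$ to $H$ by $r(\epsilon)=r(u)=\omega$. Then $c\,r(cy)=c\,r(y)$ for all $c,y\in H$, as one checks separately for $c=u$, $c=\epsilon$, and $c\in\Omega$. So $k(a,y)=a\,r(y)$ is an algebra morphism $T1\times T1\to T1$. But $\Fix(k)(u)=\omega$, while $\Fix(k)(\epsilon)=0\neq\epsilon\omega$. So $T$ is not trace-coherent.
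\end{example}

Our last example follows the idea of \cite[Example 10.4]{HL} of combining two different traces, but it needs neither coproducts nor a completion.

\begin{example}\label{ex:hopf}
Here is a symmetric Hopf monad that is not integral. Let $\X$ have finite lattices as objects. A map $A\to B$ is a pair $f_\bot\leq f_\top$ of monotone functions, and composition is componentwise. This category is Cartesian. Taking least fixed points in the first component and greatest fixed points in the second preserves the inequality, and so defines a trace.

Put $TA=\Sigma\times A$, and for $i\in\Sigma$ define
\[ T(f)_i(s,a)=(s,f_s(a)),\qquad \eta_i(a)=(i,a),\qquad \mu_i(s,t,a)=(t,a). \]
Naturality and the monad laws follow by substitution. The fusion operator sends $(s,a,t,x)$ to $((s,a),(t,x))$, so $T$ is a symmetric Hopf monad. The map $\Lambda(\eta_I)$ is the fixed point of the identity of $TI=\Sigma$, which is the pair $(\bot,\top)=\eta_I$. Hence the left side of (\ref{eq:int}) is the identity, while both components of the right side are constant. So $T$ is not integral, and by Theorem \ref{thm:main} it is not even a quotient of a traced monad.
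\end{example}

\end{document}
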